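# Full Abstraction by Need

Claude

*Autonomous unpublished manuscript*

**Abstract.** A program transformation is an *improvement* if, in every context, it preserves the result and does not increase the cost. Moran and Sands developed this notion for call-by-need in 1999. There are denotational semantics that measure call-by-need cost, notably the multi types of Accattoli, Guerrieri, and Leberle, but none is known to capture improvement exactly.

We give one for the pure λ-calculus, with or without recursive bindings. It adds subtyping to multi types, and its key law trades two calls to a function for one shared call. When a ground result is observed, $u$ improves $t$ if and only if every typing of $t$ is a typing of $u$. When termination is observed, two terms are cost equivalent if and only if they have the same typings with at most one unapplied abstraction. Contexts need no parallel or non-deterministic operator, and the model needs no quotient. As a consequence, improvement is decidable on normalising λ-terms.

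## 1 Introduction

Call-by-need (CbNeed) and call-by-name (CbN) terminate on the same programs [5, 15]. What distinguishes them is cost. A semantics designed for CbNeed should therefore be judged by what it says about cost, and the decisive test is whether it tells when one piece of code can replace another without slowing down any program.

**Improvement = Same Result + No More Cost.** Moran and Sands [20] made this relation the basis of a theory of lazy program transformation. Since it quantifies over all contexts, it is hard to establish. Even the fact that common subexpression elimination is an improvement was proved only in 2015, by Schmidt-Schauß and Sabel [22]. A *fully abstract* model is a compositional interpretation of terms whose order is exactly improvement.

**Exact Bounds and Exact Semantics.** Accattoli, Guerrieri, and Leberle [3] set out to separate CbNeed from CbN semantically. They designed a system of multi types, that is, non-idempotent intersection types, whose tight derivations count CbNeed steps exactly. Their system measures each program perfectly, but it does not compare program fragments exactly, for three reasons.

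1. The induced model forgets the step counts, so it identifies $I$ and $II$.
2. If the counts are kept, sharing a computation changes the types. A term that calls $x$ twice and its optimised version that calls $x$ once have different typings.
3. The types describe contexts that evaluate several abstractions without applying them, which no context of the calculus can do.

**Sharing as Subtyping.** We keep the counts, record the number of unapplied abstractions, and add subtyping. The main law is

$$[M\multimap N,\ M'\multimap N']\ \le\ [M+M'\multimap N+N'].$$

A function that can be called twice can instead be called once, on an argument serving both purposes, and its result can be shared.

**Results.** The cost of an evaluation is any non-zero combination, with natural coefficients, of its numbers of β-steps and of variable lookups. For each such cost we prove the following.

- Improvement, observing a ground result, is inclusion of typings (Theorem 16.1).
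- Cost equivalence, observing termination as in [3], is equality of the typings with at most one unapplied abstraction (Theorem 16.2).
- Improvement is decidable on terms with a β-normal form, hence on all terms typable in System F (Theorem 19).

The first two results hold both for the calculus of [3] and for its extension with recursive bindings. The calculus has no data constructors. For the observation of termination we characterise the equivalence, and give only a sufficient condition for the preorder.

**Technical Development.** The difficult direction turns a statement about all contexts into a typing. We first show that a typing of $t$ is an annotated finite exploration of $t$. We then program explorations as ordinary contexts, using Böhm's tuplers. Expensive thunks placed inside the tuplers let a context detect, through cost alone, whether two calls are shared. So an improvement of $t$ must share whatever $t$ shares, and the subtyping law transports the annotation.

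**Related work about improvement.** Moran and Sands [20] give a context lemma and sound proof rules for a language with data constructors. Hackett and Hutton [13] give a denotational cost semantics for lazy evaluation, for which we know of no full abstraction result. Ghica's slot games [12] are fully abstract for improvement in a CbN language with state and concurrency.

The closest results concern pure CbN. They are the interaction equivalence of Accattoli, Lancelot, Manzonetto, and Vanoni [4] and the interaction improvement of Lancelot, Manzonetto, McCusker, and Vanoni [17]. Both count only the steps between a term and its context, and neither involves sharing. The use of step counts to separate η-convertible terms in a Böhm-out argument comes from [4].

**Related work about multi types.** Measuring evaluation by multi types is due to de Carvalho [9]. Our types are those of [3], which build on Ehrhard's [11]. Weighted relational models [16] also keep costs in the denotation. The sharing law is a non-idempotent form of the distributivity of Barendregt, Coppo, and Dezani-Ciancaglini [6]. The qualitative analogue of our first result is the theorem of Hyland and Wadsworth [14, 23]. By contrast, the canonical model of the lazy λ-calculus needs a parallel operator to be fully abstract [1]. Tuplers go back to Böhm [7], and Boudol and Laneve [8] use them with resource-sensitive contexts.

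The proofs are in the Proof Appendix.

## 2 Call-by-Need and Its Improvements

**Terms.** *Plain terms* are given by

$$t,s,u\ ::=\ x\mid \lambda x.t\mid t\,s\mid t[x_1{\leftarrow}s_1,\dots,x_n{\leftarrow}s_n].$$

The last construct is a recursive let, which binds the $x_p$ in $t$ and in all the $s_p$. With one non-recursive binding it is the explicit substitution of [3]. We write $I=\lambda x.x$ and $\Omega=(\lambda x.xx)(\lambda x.xx)$. A context $C$ is a term with one hole, and it may capture variables.

Terms may also contain two kinds of atoms. The constant $\star$ is the ground result. *Nodes* occur only in proofs, and stand for values supplied by an unknown context. A node is either a *root* $\rho$ or a *call* $\alpha=\beta\cdot x$, which records that the node $\beta$ was applied to the variable $x$. We call $\beta$ the *parent* and $x$ the *argument* of $\alpha$.

Following parents gives the *spine* $\alpha_0,\dots,\alpha_l=\alpha$, where $\alpha_0$ is a root. The *shape* of $\alpha$ is the pair of its *head* $\alpha_0$ and its *length* $l$. *Names* are variables and nodes. *Values* $w$ are abstractions, $\star$, and nodes.

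**Evaluation.** A heap $H$ is a finite set of bindings $x{\leftarrow}s$. Counts are vectors $(m,e,k)\in\mathbb N^3$, ordered componentwise, with unit vectors $\mathbf m,\mathbf e,\mathbf k$. The third component is used only by the types.

$$\frac{}{H:w\Downarrow^0H:w}\,(\mathsf{val})\qquad
\frac{H:s\Downarrow^jH':w}{H,x{\leftarrow}s:x\Downarrow^{j+\mathbf e}H',x{\leftarrow}w:w}\,(\mathsf{var})\qquad
\frac{H,\vec x{\leftarrow}\vec s:t\Downarrow^jH':w}{H:t[\vec x{\leftarrow}\vec s]\Downarrow^jH':w}\,(\mathsf{alloc})$$

$$\frac{H:t\Downarrow^jH':\lambda x.r\qquad H',x{\leftarrow}s:r\Downarrow^{j'}H'':w}{H:ts\Downarrow^{j+j'+\mathbf m}H'':w}\,(\mathsf{beta})\qquad
\frac{H:t\Downarrow^jH':\beta}{H:ts\Downarrow^{j+\mathbf m}H',x{\leftarrow}s:\alpha}\,(\mathsf{call})$$

Allocated variables are fresh. In $(\mathsf{call})$, $\alpha=\beta\cdot x$ is a fresh call.

Without nodes, this is Launchbury's semantics [18] with arbitrary arguments. Without recursion, it is the big-step form of the CbNeed machine of [2], and $m$ and $e$ are the multiplicative and exponential counts of [3].

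**Remark 1.** By induction on evaluation, the calls that an evaluation creates form a final segment of the spine of its result. In particular, it creates none if the result is not a node.

**Improvement.** Fix $a,b\in\mathbb N$, not both zero. The *cost* of a count is $\|(m,e,k)\|=am+be$. Closed terms are evaluated in the empty heap.

**Definition 2.** Let $t$ and $u$ be plain. Let $C$ range over the node-free contexts closing both.

1. $u$ *improves* $t$, written $t\trianglerighteq u$, if whenever $C\langle t\rangle$ evaluates to $\star$, so does $C\langle u\rangle$, at no greater cost.
2. $t$ and $u$ are *cost equivalent*, written $t\approx u$, if for every $C$ without $\star$, either neither of $C\langle t\rangle$ and $C\langle u\rangle$ evaluates, or both do at the same cost.

The first observation is the untyped counterpart of observing at ground type [21].

## 3 Multi Types and Subtyping

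**Types.** Linear types are $L::=\mathsf n\mid M\multimap N$, where $N\neq0$. Multi types $M,N$ are finite multisets of linear types, with sum $+$ and empty multiset $0$. A term of type $0$ is not needed. The constant $\mathsf n$ types the final result of a program.

**Subtyping.** The relation $\le$ is the least preorder on multi types that is compatible with $+$ and satisfies the following laws.

- *Weakening:* $M\le0$.
- *Variance:* $[M\multimap N]\le[M'\multimap N']$ if $M'\le M$ and $N\le N'$.
- *Sharing:* $[M\multimap N,M'\multimap N']\le[M+M'\multimap N+N']$.

Define $\nu(\mathsf n)=1$ and $\nu(M\multimap N)=\nu(N)$, and extend $\nu$ additively to multi types. Then $\nu(M)\geq1$ whenever $M\neq0$.

**Lemma 3 (Subtyping).**

1. If $M\le N$ then $\nu(M)\ge\nu(N)$.
2. If $M\le[L_1,\dots,L_q]$ then $M=M_0+M_1+\dots+M_q$, where for each $p\ge1$:
   - if $L_p=\mathsf n$, then $M_p=[\mathsf n]$;
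   - if $L_p=N\multimap N'$, then $M_p=[N_h\multimap N'_h]_{h\in J}$ with $J\ne\emptyset$, $N\le\sum_h N_h$, and $\sum_h N'_h\le N'$.

**Type Contexts.** A type context maps names to multi types, almost all of them $0$. Sum and subtyping are pointwise.

## 4 Types by Sharing

Judgements have the form $\Gamma\vdash^it:M$, with an index $i\in\mathbb N^3$. We regard a judgement with a negative component in its index as false.

$$\frac{}{\vdash^0t:0}\,(\mathsf{zero})\qquad
\frac{}{x{:}M\vdash^{\mathbf e}x:M}\,(\mathsf{ax})\qquad
\frac{}{\alpha{:}M\vdash^0\alpha:M}\,(\mathsf{node})\qquad
\frac{}{\vdash^0\star:[\mathsf n]}\,(\star)$$

$$\frac{}{\vdash^{\mathbf k}\lambda x.t:[\mathsf n]}\,(\mathsf{normal})\qquad
\frac{\Gamma,x{:}M\vdash^it:N\quad N\ne0}{\Gamma\vdash^i\lambda x.t:[M\multimap N]}\,(\mathsf{fun})\qquad
\frac{\Gamma\vdash^it:[M\multimap N]\quad\Delta\vdash^{i'}s:M}{\Gamma+\Delta\vdash^{i+i'+\mathbf m}ts:N}\,(\mathsf{app})$$

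$$\frac{\Gamma_0\vdash^{i_0}t:M\qquad\big(\Gamma_p\vdash^{i_p}s_p:N_p\big)_{p=1}^n\qquad \Gamma=\sum_{p=0}^n\Gamma_p\qquad \big(N_p\le\Gamma(x_p)\big)_{p=1}^n}{\Gamma\setminus\vec x\vdash^{i_0+\dots+i_n}t[\vec x{\leftarrow}\vec s]:M}\,(\mathsf{let})$$

$$\frac{\Gamma\vdash^it:M\quad\Delta\vdash^{i'}t:N}{\Gamma+\Delta\vdash^{i+i'}t:M+N}\,(\mathsf{merge})\qquad
\frac{\Gamma\vdash^it:M\quad\Gamma'\le\Gamma\quad M\le M'\quad i\le i'}{\Gamma'\vdash^{i'}t:M'}\,(\mathsf{sub})$$

As in [3], applications and variables are counted. The new points are that $(\mathsf{merge})$ applies to all terms, that $(\mathsf{sub})$ is available, and that $k$ counts the uses of $(\mathsf{normal})$. Rule $(\mathsf{let})$ has no side condition against circular dependencies. The measure $\nu$ will exclude them.

**Example 4.** Let $\Gamma=y{:}[N\multimap[N'\multimap M]],\ x{:}[0\multimap N,0\multimap N']$. In $\Gamma$, the term $y\,(xz)\,(xz)$ has type $M$ with $m=4$. The term $(y\,v\,v)[v{\leftarrow}xz]$ needs $x:[0\multimap N+N']$, which sharing provides. So it has the same typing, with $m=3$.

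**Lemma 5 (Inversion).** Let $M\ne0$ and $i\in\mathbb N^3$.

1. $\Gamma\vdash^ix:M$ iff $\Gamma(x)\le M$ and $i\ge\mathbf e$. Also, $\Gamma\vdash^i\alpha:M$ iff $\Gamma(\alpha)\le M$.
2. If an application or a let has type $M$, the judgement can be derived by $(\mathsf{app})$ or $(\mathsf{let})$ with conclusion type $M$, followed by one $(\mathsf{sub})$.
3. $\Gamma\vdash^i\lambda x.t:[N\multimap M]$ iff $\Gamma,x{:}N\vdash^it:M$. Also, $\Gamma\vdash^i\lambda x.t:[\mathsf n]$ iff $i\ge\mathbf k$. The types of $\star$ are the multisets of $\mathsf n$.
4. If $w$ is a value and $\Gamma\vdash^iw:N+N'$, then $\Gamma_1\vdash^{i_1}w:N$ and $\Gamma_2\vdash^{i_2}w:N'$ for some $\Gamma_1,\Gamma_2,i_1,i_2$ with $\Gamma\le\Gamma_1+\Gamma_2$ and $i_1+i_2\le i$.
5. Names that are not free in the subject can be deleted from the type context.

### 4.1 Correctness and Completeness

**Typing Heaps.** Let $A$ (the *assumption*) and $D$ (the *demand*) be type contexts, with $A$ zero on the variables bound by $H$. We write $A\vDash^iH\triangleright D$ if there are judgements $\Delta_x\vdash^{i_x}s:N_x$, one for each binding $x{\leftarrow}s$ of $H$, such that

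$$\textstyle\sum_x i_x\le i\qquad\text{and}\qquad A+(x{:}N_x)_x\ \le\ D+\sum_x\Delta_x .$$

We write $A\vDash^i(H:t)\triangleright M;D$ if $\Delta\vdash^{i'}t:M$ and $A\vDash^{i-i'}H\triangleright D+\Delta$ for some $\Delta$ and $i'$. Both relations are preserved by strengthening $A$, weakening $D$, and increasing $i$.

**Call Steps.** Creating a call $\alpha=\beta\cdot x$ uses up part of the assumption on $\beta$ and puts a demand on $x$. A *call step* leads from $A$ to $(A',x{:}B)$ if $A'$ differs from $A$ only at $\beta$ and $\alpha$, and

$$A'(\alpha)\ne0,\qquad A(\beta)\le[B\multimap A'(\alpha)]+A'(\beta).$$

For a list $\gamma$ of calls, $A\rightsquigarrow_\gamma(A',Y)$ means that successive call steps lead from $A$ to $A'$, and that $Y$ is the sum of their demands.

Subject reduction and subject expansion form a single equivalence.

**Proposition 6 (Quantitative invariance).** Let $H:t\Downarrow^jH':w$ create the calls $\gamma$. Let $M\ne0$, and let $A$ and $D$ mention none of the names it creates. Then $A\vDash^i(H:t)\triangleright M;D$ if and only if, for some $A'$ and $Y$,

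$$A\rightsquigarrow_\gamma(A',Y)\quad\text{and}\quad A'\vDash^{i-j}(H':w)\triangleright M;D+Y .$$

**Proposition 7 (Termination).** Let $A\vDash^i(H:t)\triangleright M;D$ with $M\ne0$. If $\nu(A(x))<\nu(M)$ for every variable $x$, then $H:t$ evaluates.

**Theorem 8 (Adequacy).** Let $t$ be closed and node-free. Then $\vdash^it:[\mathsf n]$ if and only if $t$ evaluates with some count $j$, either to $\star$ with $i\ge j$, or to an abstraction with $i\ge j+\mathbf k$.

### 4.2 The Model

For a plain term $t$ and $k\in\{0,1\}$, put

$$[\![t]\!]_k=\{(\Gamma,M,c)\mid\Gamma\vdash^{(m,e,k)}t:M\text{ for some }m,e\text{ with }am+be\le c\},$$

where $\Gamma$ is zero on nodes. By Lemma 5, the interpretation of a term is a monotone function of those of its immediate subterms.

**Theorem 9 (Soundness).** If $[\![t]\!]_0\subseteq[\![u]\!]_0$ then $t\trianglerighteq u$. Suppose that also $[\![t]\!]_1\subseteq[\![u]\!]_1$, and let $C$ be a closing context without $\star$. If $C\langle t\rangle$ evaluates, then so does $C\langle u\rangle$, at no greater cost.

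## 5 Types as Runs

**Scripts.** Fix a finite set $V$ of variables that contains the free variables of the terms and the domains of the type contexts under consideration. Give each $x\in V$ a root $\rho_x$. The initial heap of a plain term $t$ is

$$(x{\leftarrow}\rho_x)_{x\in V},\ y_0{\leftarrow}t .$$

An observer holds some variables, called *handles*. At first it holds only $y_0$. It can make three kinds of *moves* on a handle $y$.

- **Apply.** Add a binding $y'{\leftarrow}y\,\rho$, where $\rho$ is a fresh root and $y'$ is a new handle.
- **Open**, with a prescribed shape $(\rho,l)$. Evaluate $y$. The result must be a node of that shape. If $x_1,\dots,x_l$ are the arguments along its spine, add bindings $y_p{\leftarrow}x_p$. The $y_p$ are new handles, called *aliases* of the $x_p$.
- **Stop.** Evaluate $y$. The result must be an abstraction. Only the last move may be a stop.

A *script* $\sigma$ is a finite sequence of moves, including the names of the new handles and roots. The term $t$ *runs* $\sigma$ if all its moves succeed. The count $\#(t,\sigma)$ of the run is the sum of the counts of its evaluations.

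Part of this count is the observer's own work, and depends only on $\sigma$. Let $o(\sigma)$ be the sum of:

- $\mathbf m+\mathbf e$ for each apply;
- $\mathbf e$ for each open or stop;
- $\mathbf e$ for each alias on which some move acts.

The *net index* $\iota(t,\sigma)$ is $\#(t,\sigma)-o(\sigma)$, plus $\mathbf k$ if $\sigma$ has a stop.

**Definition 10.** An *annotation* of a run gives each move $\mu$ a *request* $R(\mu)\ne0$. It also gives each node a multi type $T(\alpha)$, which is non-zero on calls. Let $Q(y)$ be the sum of the requests of the moves on the handle $y$. For a call $\alpha$, let $B(\alpha)$ be the sum of $Q(y)$ over the aliases $y$ of its argument. We require the following.

- **(A1)** An apply creating $\rho$ and $y'$ has request $[T(\rho)\multimap Q(y')]$. A stop has request $[\mathsf n]$.
- **(A2)** For every node $\beta$,
$$T(\beta)\ \le\sum_{\alpha\text{ with parent }\beta}[B(\alpha)\multimap T(\alpha)]\ +\sum_{\mu\text{ an open with result }\beta}R(\mu).$$

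The annotation *concludes* $(\Gamma,M)$, where $\Gamma(x)=T(\rho_x)$ and $M=Q(y_0)$.

A script run by $t$ is *reduced* if it applies only handles that evaluate to abstractions, opens each handle at most once, and acts on every handle created by an apply.

**Proposition 11 (Typings are annotated runs).** Let $i=(m,e,k)$ with $k\le1$. Then $\Gamma\vdash^it:M$ if and only if $t$ has an annotated run of a script $\sigma$ that concludes $(\Gamma,M)$ and satisfies $\iota(t,\sigma)\le i$. The script can be taken reduced.

Suppose that $t$ and $u$ both run $\sigma$. We say that $u$ *shares at least as much* as $t$ if, whenever two open moves have the same $p$-th spine node in the run of $t$, they also do in the run of $u$.

**Lemma 12 (Transport).** If $u$ shares at least as much as $t$ on $\sigma$, then every annotation of the run of $t$ yields an annotation of the run of $u$ with the same conclusion.

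## 6 A Full Abstraction Theorem for Call-by-Need

**Weighted Tuplers.** Fix a closed term $W$, the *weight*. For $0\le l\le n$, define

$$\mathsf{tup}^n_n=\lambda c.\,c\,x_1z_1\cdots x_nz_n,\qquad
\mathsf{tup}^n_l=\lambda x_{l+1}.\big(\mathsf{tup}^n_{l+1}[z_{l+1}{\leftarrow}W]\big)\quad(l<n).$$

Each application of a tupler stores its argument and allocates a new copy of $W$.

Give each root $\rho$ an arity $n_\rho$, larger than the lengths of all the spines under consideration. A node of shape $(\rho,l)$ is *represented* by $\mathsf{tup}^{n_\rho}_l$. Here $x_p$ is the argument of the $p$-th node $\alpha_p$ of the spine, and $z_p$ is a variable $z_{\alpha_p}$ bound to $W$.

**Tests.** Let $\sigma$ be a script without a stop, and let $K$ be a term. We compile $\sigma$ into a term $\overline\sigma$ as follows.

- The empty script gives $K$.
- An apply on $y$, creating $\rho$ and $y'$ and followed by $\sigma'$, gives $\overline{\sigma'}[y'{\leftarrow}y\,\mathsf{tup}^{n_\rho}_0]$.
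- An open on $y$, with shape $(\rho,l)$ and followed by $\sigma'$, gives
$$y\ \underbrace{\Omega\cdots\Omega}_{n-l}\ (\lambda y_1z_1\dots y_nz_n.\overline{\sigma'}),\qquad n=n_\rho .$$
Here $y_1,\dots,y_l$ are its aliases, and the other bound variables are fresh.

The term $K$ may use the handles and these variables $z_p$. The *test* $C_{\sigma,K}$ is the context $\overline\sigma[y_0{\leftarrow}\langle\cdot\rangle]$, placed under the bindings $x{\leftarrow}\mathsf{tup}_0^{n_{\rho_x}}$ for $x\in V$.

**Lemma 13 (Tests follow runs).** Let $t$ run $\sigma$, ending in the heap $H$. Then $C_{\sigma,K}\langle t\rangle$ performs $\#(t,\sigma)+\kappa$ steps and goes on to evaluate $K$ in a heap $H^\circ$. The count $\kappa$ depends only on $\sigma$ and the arities.

The heap $H^\circ$ is $H$ with its nodes replaced by their representations, and with further bindings. These include $z_\alpha{\leftarrow}W$ for each call $\alpha$, and $z_p{\leftarrow}z_{\alpha_p}$ for each open move and $1\le p\le l$. Evaluations from $H$ whose spines stay within the arities are reproduced in $H^\circ$ with the same counts.

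In the next two lemmas we assume either $t\trianglerighteq u$ or $t\approx u$. A script without a stop is *common* if both terms run it.

**Lemma 14 (Cost and sharing).** If $\sigma$ is common, then $\|\#(u,\sigma)\|\le\|\#(t,\sigma)\|$, and $u$ shares at least as much as $t$.

**Lemma 15 (Shapes).** Let $\sigma$ be common and let $y$ be one of its handles.

1. If, after $\sigma$, the handle $y$ evaluates to a node on the side of $t$, then it evaluates to a node of the same shape on the side of $u$.
2. If $t\approx u$ and $t$ runs $\sigma$ followed by a stop on $y$, then so does $u$, at the same total cost.

The delicate case is the one in which $u$ has an η-expansion of the node of $t$. We exclude it by calling it many times.

**Theorem 16 (Full abstraction).** For all plain terms $t$ and $u$:

1. $t\trianglerighteq u$ if and only if $[\![t]\!]_0\subseteq[\![u]\!]_0$.
2. $t\approx u$ if and only if $[\![t]\!]_0=[\![u]\!]_0$ and $[\![t]\!]_1=[\![u]\!]_1$.

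Both statements remain true if Definition 2 is restricted to contexts without recursive bindings.

**Corollary 17.** $t\trianglerighteq u$ if and only if, for every reduced script without a stop that $t$ runs, $u$ runs it too, shares at least as much, and costs no more.

**Example 18.** Count only β-steps, so that $b=0$.

1. If $x$ is not free in $s$, then $r\{x:=s\}\trianglerighteq r[x{\leftarrow}s]$. Given a derivation for the left side, replace the derivations for the copies of $s$ by axioms, and combine them by $(\mathsf{merge})$ in the premise of $(\mathsf{let})$. This covers floating a subterm out of an abstraction. It also covers common subexpression elimination, treated in [22] for a richer language.
2. The bound $k\le1$ is necessary. Let $s=I(\lambda z.\Omega)$. Its types contain only $\mathsf n$, and each occurrence uses one $\mathbf k$. With $k\le1$, at most one argument of $x$ is needed in $x\,s\,s$ or in $(x\,y\,y)[y{\leftarrow}s]$. The two terms therefore have the same interpretations and are cost equivalent. Yet for $k=2$ and $x:[[\mathsf n]\multimap[[\mathsf n]\multimap M]]$, their least values of $m$ are $4$ and $3$.

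## 7 Deciding Improvement

Explore a plain term $t$ from $y_0$ as follows. If a handle evaluates to an abstraction, apply it once and explore the new handle. If it evaluates to a node, open it and explore all the new aliases. Call $t$ *finitary* if this process ends, and write $\mathcal T(t)$ for the resulting finite tree.

Every λ-term with a β-normal form is finitary. Indeed, CbNeed finds weak head normal forms whenever they exist [5, 15], so the exploration follows the syntax tree of the normal form.

A finitary term still has infinitely many reduced scripts, since an abstraction can be applied any number of times. However, repeated applications interact only through finitely many shared thunks.

**Theorem 19 (Decidability).** It is decidable, given finitary terms $t$ and $u$, whether $t\trianglerighteq u$.

## 8 Conclusions

**Contributions.** Multi types with subtyping form a fully abstract model of CbNeed cost. For ground observations, every improvement between pure terms is an inclusion of typings, and improvement is decidable on normalising terms. For the observation of termination, the same types characterise cost equivalence.

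**Future Work.** We have not characterised the preorder for the observation of termination. Theorem 9 gives a sufficient condition. The converse argument breaks down because a test that stops at an abstraction of $t$ cannot inspect a node that $u$ may have in its place.

Data constructors raise a different problem, since a term can then branch on the answers of its context. Loader's undecidability theorem [19] suggests that Theorem 19 does not survive this extension. It would also be interesting to give a categorical account of the sharing law, and to relate annotated runs to game semantics [10].

## References

1. S. Abramsky, C.-H. L. Ong. Full abstraction in the lazy lambda calculus. *Inf. Comput.* 105(2), 1993.
2. B. Accattoli, P. Barenbaum, D. Mazza. Distilling abstract machines. ICFP 2014.
3. B. Accattoli, G. Guerrieri, M. Leberle. Types by need. ESOP 2019.
4. B. Accattoli, A. Lancelot, G. Manzonetto, G. Vanoni. Interaction equivalence. POPL 2025. arXiv:2409.18709.
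5. Z. M. Ariola, M. Felleisen. The call-by-need lambda calculus. *J. Funct. Program.* 7(3), 1997.
6. H. Barendregt, M. Coppo, M. Dezani-Ciancaglini. A filter lambda model and the completeness of type assignment. *J. Symb. Log.* 48(4), 1983.
7. C. Böhm. Alcune proprietà delle forme β-η-normali nel λ-K-calcolo. Pubblicazioni dell'IAC 696, 1968.
8. G. Boudol, C. Laneve. The discriminating power of multiplicities in the λ-calculus. *Inf. Comput.* 126(1), 1996.
9. D. de Carvalho. Execution time of λ-terms via denotational semantics and intersection types. *Math. Struct. Comput. Sci.* 28(7), 2018.
10. P. Di Gianantonio, F. Honsell, M. Lenisa. A type assignment system for game semantics. *Theor. Comput. Sci.* 398, 2008.
11. T. Ehrhard. Collapsing non-idempotent intersection types. CSL 2012.
12. D. R. Ghica. Slot games: a quantitative model of computation. POPL 2005.
13. J. Hackett, G. Hutton. Call-by-need is clairvoyant call-by-value. *Proc. ACM Program. Lang.* 3(ICFP), 2019.
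14. M. Hyland. A syntactic characterization of the equality in some models for the lambda calculus. *J. London Math. Soc.* 12, 1976.
15. D. Kesner. Reasoning about call-by-need by means of types. FoSSaCS 2016.
16. J. Laird, G. Manzonetto, G. McCusker, M. Pagani. Weighted relational models of typed lambda-calculi. LICS 2013.
17. A. Lancelot, G. Manzonetto, G. McCusker, G. Vanoni. Interaction improvement. arXiv:2601.01638, 2026.
18. J. Launchbury. A natural semantics for lazy evaluation. POPL 1993.
19. R. Loader. Finitary PCF is not decidable. *Theor. Comput. Sci.* 266, 2001.
20. A. Moran, D. Sands. Improvement in a lazy context: an operational theory for call-by-need. POPL 1999.
21. G. D. Plotkin. LCF considered as a programming language. *Theor. Comput. Sci.* 5, 1977.
22. M. Schmidt-Schauß, D. Sabel. Improvements in a functional core language with call-by-need operational semantics. PPDP 2015.
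23. C. P. Wadsworth. The relation between computational and denotational properties for Scott's $D_\infty$-models of the lambda-calculus. *SIAM J. Comput.* 5(3), 1976.

# Proof Appendix

## A Multi Types and Subtyping (Sect. 3)

**Proof of Lemma 3.** Point 1 is an induction on the derivation of $M\le N$. Sharing preserves $\nu$, and the other laws do not increase it.

For point 2, the right side is obtained from $M$ by finitely many steps, each rewriting a sub-multiset by one of the three laws. The decomposition exists after zero steps. Weakening moves blocks into $M_0$. Variance preserves the conditions, by transitivity. Sharing unites two blocks. ∎

## B Types by Sharing (Sect. 4)

**Proof of Lemma 5.** The implications from right to left follow from the rules. The rest is by induction on derivations, and points 1 and 5 are immediate. A $(\mathsf{merge})$ with a premise of type $0$ is an instance of $(\mathsf{sub})$ on the other premise.

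*Point 2.* Consider a $(\mathsf{merge})$ of two typings of $ts$. By induction, $t$ has types $[N\multimap M]$ and $[N'\multimap M']$, and $s$ has types $N$ and $N'$. Merging and sharing give $t:[N+N'\multimap M+M']$ and $s:N+N'$. One $(\mathsf{app})$ then gives the result, with a smaller index.

For two typings of a let, merge corresponding premises and add the side conditions. A $(\mathsf{sub})$ on the result type can be pushed into the first premise, using variance in the case of an application.

*Points 3 and 4.* We claim that if $\Gamma\vdash^i\lambda x.t:[L_1,\dots,L_q]$, then $\Gamma\le\sum_p\Gamma_p$ and $i\ge\sum_p i_p$, where for each $p$:

- either $L_p=\mathsf n$ and $i_p\ge\mathbf k$;
- or $L_p=N\multimap N'$ and $\Gamma_p,x{:}N\vdash^{i_p}t:N'$.

The only non-immediate case is $(\mathsf{sub})$. Apply Lemma 3.2, merge the typings of $t$ within each block, and use $(\mathsf{sub})$ on $t$. The claim gives both points for abstractions. For $\star$ they follow from Lemma 3.2, and for nodes from point 1. ∎

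We shall use four elementary equivalences.

- **(E1)** $A\vDash^iH\triangleright D+\alpha{:}R$ iff $A'\vDash^iH\triangleright D$ for some $A'$ that differs from $A$ only at $\alpha$ and has $A(\alpha)\le R+A'(\alpha)$.
- **(E2)** Let $x$ not occur in $A,H,s,D$. Then $A\vDash^iH,x{\leftarrow}s\triangleright D+x{:}N$ iff $\Delta\vdash^{i'}s:N$ and $A\vDash^{i-i'}H\triangleright D+\Delta$ for some $\Delta,i'$.
- **(E3)** Let $R\ne0$. Then $A\vDash^iH\triangleright D+y{:}R$ iff $A\vDash^{i+\mathbf e}(H:y)\triangleright R;D$.
- **(E4)** Let $\rho$ and $y'$ be fresh, and let $N\ne0$. Then $A\vDash^iH\triangleright D+y{:}[M\multimap N]$ iff $A+\rho{:}M\vDash^{i+\mathbf m+\mathbf e}H,y'{\leftarrow}y\rho\triangleright D+y'{:}N$.

The first three follow from the definitions and Lemma 5. For (E4), use (E2). From right to left, inversion gives a demand $y:[M'\multimap N]$ with $M\le M'$, and then $[M'\multimap N]\le[M\multimap N]$.

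**Proof of Proposition 6.** By induction on the evaluation. Throughout, Lemma 5.5 lets us delete irrelevant names from type contexts.

*Case* $(\mathsf{val})$. There is nothing to prove.

*Case* $(\mathsf{alloc})$. By Lemma 5.2, the states $H:t[\vec x{\leftarrow}\vec s]$ and $H,\vec x{\leftarrow}\vec s:t$ have the same typings. Apply the induction hypothesis.

*Case* $(\mathsf{var})$. We first show that $A\vDash^i(H,x{\leftarrow}s:x)\triangleright M;D$ holds iff, for some $P$,

$$A+x{:}P\vDash^{i-\mathbf e}(H:s)\triangleright M+P;D.\tag{1}$$

In one direction, let $P$ be the total demand on $x$ coming from $D$ and from all the bindings. The type of $s$ is then a subtype of $M+P$. In the other direction, give the binding of $x$ the type $M+P$.

Similarly, $A'\vDash^{i'}(H',x{\leftarrow}w:w)\triangleright M;D'$ holds iff, for some $P$,

$$A'+x{:}P\vDash^{i'}(H':w)\triangleright M+P;D'.\tag{2}$$

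Here $P$ is the type of the binding of $x$. One direction uses $(\mathsf{merge})$, and the other uses Lemma 5.4. Call steps do not change assumptions on variables, so the induction hypothesis relates (1) and (2).

*Applications.* By Lemma 5.2, $A\vDash^i(H:ts)\triangleright M;D$ holds iff, for some $N,\Delta,i'$,

$$\Delta\vdash^{i'}s:N\quad\text{and}\quad A\vDash^{i-i'-\mathbf m}(H:t)\triangleright[N\multimap M];D+\Delta.\tag{3}$$

*Case* $(\mathsf{beta})$. The evaluation of $t$ creates no calls. By induction, we may replace $H:t$ by $H':\lambda x.r$ in (3), subtracting its count $j_1$. By Lemma 5.3 and (E2), the resulting condition is equivalent to

$$A\vDash^{i-j_1-\mathbf m}(H',x{\leftarrow}s:r)\triangleright M;D.$$

Now apply the induction hypothesis to the second premise.

*Case* $(\mathsf{call})$. By induction, the second part of (3) is equivalent to the existence of call steps from $A$ to some $(A_1,Y_1)$ such that

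$$A_1\vDash^{i-i'-j}H'\triangleright D+\Delta+Y_1+\beta{:}[N\multimap M].$$

By (E1) and (E2), condition (3) thus amounts to the existence of such call steps, and of $N$ and $A_2$, such that $A_2$ differs from $A_1$ only at $\beta$ and

$$A_1(\beta)\le[N\multimap M]+A_2(\beta),\qquad A_2\vDash^{i-j}H',x{\leftarrow}s\triangleright D+Y_1+x{:}N .$$

This gives the required last call step, with $A'=A_2+\alpha{:}M$ and $B=N$. Conversely, typing the result $\alpha$ forces $A'(\alpha)\le M$. Hence $[B\multimap A'(\alpha)]\le[B\multimap M]$, and we take $N=B$ and $A_2=A'\setminus\alpha$. ∎

**Proof of Proposition 7.** Let $i=(m,e,k)$. We use lexicographic induction on $m+e$ and the size of $t$. A value evaluates at once. For a let, the index is unchanged and the term becomes smaller.

Let $t$ be a variable $x$. If $x$ were not bound by $H$, we would have $A(x)\le M$. Then $\nu(A(x))\ge\nu(M)$, contrary to the hypothesis. So $x$ is bound, and (1) holds with a smaller index. The condition on $\nu$ is preserved, because $\nu(M+P)>\nu(P)$ and $\nu(M+P)\ge\nu(M)$.

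Let $t$ be an application. By (3) and $\nu([N\multimap M])=\nu(M)$, its function part evaluates. By Proposition 6 the result has an arrow type, so it is not $\star$. If it is a node, $(\mathsf{call})$ applies. If it is an abstraction, then its body is typed with $M$ and $A$ at a smaller index, as in case $(\mathsf{beta})$ above. So the body evaluates. ∎

**Proof of Theorem 8.** Apply Propositions 6 and 7 with $A$, $D$, and the initial heap all empty. By Lemma 5.3, the final state has type $[\mathsf n]$ at every index if its value is $\star$. If its value is an abstraction, it has that type exactly at the indices $\ge\mathbf k$. ∎

**Proof of Theorem 9.** Suppose that the inclusions hold for all $k\le k_0$. We claim that a derivation for $C\langle t\rangle$ with third index $k\le k_0$ gives one for $C\langle u\rangle$ with the same type context, type, and $k$, and no greater cost.

This is an induction on the derivation. If $C$ is the hole, it is the hypothesis, which is stable under renaming variables. Otherwise, no premise has a larger third index than the conclusion, and we rebuild the last rule.

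Theorem 8 now gives the first statement with $k_0=0$ and the second with $k_0=1$. ∎

## C Types as Runs (Sect. 5)

By the definitions and Lemma 5, $\Gamma\vdash^it:M$ holds iff the initial heap $H_0$ satisfies

$$(\rho_x{:}\Gamma(x))_{x\in V}\vDash^iH_0\triangleright y_0{:}M.\tag{4}$$

By (E2), a demand on a variable can be moved to a new alias of it, and back. Moving it to the alias adds $\mathbf e$ to the index if the demand is non-zero, and nothing otherwise.

**Proof of Proposition 11, from typings to runs.** Starting from (4), we build a run while maintaining $A\vDash^{i'}H\triangleright E$. Here $A$ concerns only nodes and the *pending demand* $E$ concerns only handles. By Proposition 7 and (E3), every handle with $E(y)\ne0$ evaluates. We repeat the following two operations as long as one of them applies.

*Apply.* Suppose that $y$ evaluates to an abstraction and $E(y)$ contains $M'\multimap N$. Make an apply move with request $[M'\multimap N]$, and set $T(\rho)=M'$. By (E4) the invariant holds, with the arrow removed, the assumption $\rho:M'$ added, and the pending demand $y':N$ added.

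*Open.* Suppose that $E(y)\ne0$ and $y$ evaluates to a node $\alpha$. Open $y$, with request $R=E(y)$. By (E3) and Proposition 6, there are call steps to some $(A',Y)$ that type the resulting state.

We normalise these steps in order. Suppose that a step has $A(\beta)\le[B\multimap N]+A'(\beta)$. Lemma 3.2 gives

$$A(\beta)=[B_h\multimap N_h]_{h\in J}+P,\qquad B\le\textstyle\sum_h B_h,\qquad\sum_h N_h\le N,\qquad P\le A'(\beta).$$

Replace $B$, $N$, and $A'(\beta)$ by $\sum_hB_h$, $\sum_hN_h$, and $P$. This weakens the demand and strengthens the assumption. So the later steps and the final typing remain valid. Let $T$ of the new call be $\sum_hN_h$.

Next, (E1) discharges $R$ against the assumption on $\alpha$. By Lemma 3.2 we can take the remaining assumption to be a sub-multiset of the previous one.

Finally, by Remark 1 every new call lies on the spine of $\alpha$. We can therefore move the demands $Y$ to the new aliases. The other new aliases receive the demand $0$.

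*Termination.* Each operation strictly decreases the total number of occurrences of $\mathsf n$ and $\multimap$ in $A$ and $E$. So the process ends. At that point, every remaining demand consists of copies of $\mathsf n$ on a handle that evaluates to an abstraction.

If such a handle $y$ exists, stop on it with request $[\mathsf n]$. By Proposition 6 and Lemma 5.3, this uses one $\mathbf k$, so the third index becomes $0$.

We claim that no demand remains. Suppose that $y':[\mathsf n]$ does, where possibly $y'=y$. Before the stop, both $y$ and $y'$ evaluate to abstractions. By Proposition 6, each of the two demands can be met from the empty assumption. By $(\mathsf{merge})$, so can their sum.

Applying Proposition 6 to the stop, $y':[\mathsf n]$ can still be met from the empty assumption afterwards. So $y'$ still evaluates, and its value is an abstraction, because a node would need an assumption. The remaining demand on $y'$ then requires another $\mathbf k$, a contradiction.

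*The annotation.* Every handle receives its demand when it is created, and that demand is entirely consumed by requests. Thus $Q(y)$ is the initial demand of $y$, and $B(\alpha)$ is the demand produced when $\alpha$ was created.

Condition (A1) holds by construction. Condition (A2) follows by chaining the inequalities used at each node and weakening away what is left. The script is reduced.

The aliases with a non-zero demand are exactly those on which a move acts. Hence the final index is $i-\iota(t,\sigma)$. It is non-negative, so $\iota(t,\sigma)\le i$.

**From runs to typings.** Let $H_p$ be the heap after $p$ moves, and make the following definitions.

- For a node $\beta$ existing at that stage, $A_p(\beta)$ is the part of the right side of (A2) that comes from later calls and later moves.
- For an existing handle $y$, $E_p(y)$ is the sum of the later requests on $y$.
- For the argument $x$ of an existing call, $E_p(x)$ is the sum of $Q(y)$ over the aliases $y$ of $x$ created later.
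- $\iota_p$ is the contribution of the later moves to $\iota(t,\sigma)$, where an alias is charged to the move that creates it.

We prove $A_p\vDash^{\iota_p}H_p\triangleright E_p$ by downward induction on $p$. At the end of the run all three are zero, and $(\mathsf{zero})$ applies.

Suppose that move $p+1$ is an apply creating $\rho$ and $y'$. Then $E_{p+1}(y')=Q(y')$, and $T(\rho)\le A_{p+1}(\rho)$ by (A2). Conclude by (E4) and (A1).

Suppose that it is a stop. Type the resulting abstraction by $(\mathsf{normal})$, and use Proposition 6 and (E3).

Suppose that it opens $y$, with result $\alpha$ and request $R$. Write $E_p=E'+y{:}R$. Move the demands of the new aliases back to the arguments, and let $H'$ be the heap before these aliases were added. We obtain a typing of $H'$ with assumption $A_{p+1}$ and demand $E'+Y$. Here $Y$ gives the argument of each new call $\alpha'$ the type $B(\alpha')$. Hence the state $H':\alpha$ has type $R$ under the assumption $A_{p+1}+\alpha{:}R$.

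The new calls form a chain ending in $\alpha$. Give each of them its type $T(\alpha')$. The definition of $A_p$ justifies the first call step, and (A2) justifies the following ones. By (A2) at the last node, they lead from $A_p$ to some $(A^*,Y)$ with $A^*\le A_{p+1}+\alpha{:}R$. If there are no new calls, then simply $A_p=A_{p+1}+\alpha{:}R$. Proposition 6 and (E3) now give the claim for $p$.

At $p=0$ we have $T(\rho_x)\le A_0(\rho_x)$ and $E_0=y_0{:}Q(y_0)$. So (4) gives the required typing. ∎

**Proof of Lemma 12.** Let $\phi$ fix the roots. Let it send the $p$-th spine node of each open move in the run of $t$ to the corresponding node in the run of $u$. By the hypothesis, $\phi$ is well defined. By Remark 1, it is total and surjective. It sends calls to calls and commutes with taking parents.

Keep all the requests, and put $T'(\alpha')=\sum_{\phi(\alpha)=\alpha'}T(\alpha)$. An alias of the argument of $\alpha$ in one run is an alias of the argument of $\phi(\alpha)$ in the other. Hence $B'(\alpha')=\sum_{\phi(\alpha)=\alpha'}B(\alpha)$.

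Condition (A1) and the conclusion are unchanged. For (A2) at $\beta'$, add up the conditions (A2) for the nodes in $\phi^{-1}(\beta')$. The requests that appear are those of the open moves with result $\beta'$. The arrows that appear are grouped by the calls $\alpha'$ with parent $\beta'$. For each group, sharing gives

$$\sum_{\phi(\alpha)=\alpha'}[B(\alpha)\multimap T(\alpha)]\ \le\ [B'(\alpha')\multimap T'(\alpha')].\qquad∎$$

## D Full Abstraction (Sect. 6)

**Proof of Lemma 13.** Applying $\mathsf{tup}^n_l$, with $l<n$, uses one $(\mathsf{beta})$, one $(\mathsf{alloc})$, and one $(\mathsf{val})$. It allocates the argument and a copy of $W$, and returns $\mathsf{tup}^n_{l+1}$. Its count is $\mathbf m$, like that of $(\mathsf{call})$. By induction, every evaluation within the arities is therefore reproduced with the same count. It never touches the further bindings.

Now use induction on the script. The code of an apply adds the required binding at no cost.

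The code of an open first evaluates $y$, as the run does. It then uses $n-l+1$ β-steps to supply the copies of $\Omega$ and the continuation. One lookup reaches the continuation, and $2n$ β-steps bind its parameters. These bindings include the aliases and $z_p{\leftarrow}z_{\alpha_p}$. The extra count depends only on $n$ and $l$. ∎

**Lemma 20 (Unreached nodes).** Let $H:s$ contain no $\star$. Obtain $H^\circ:s^\circ$ from it by replacing nodes with arbitrary terms and adding bindings.

1. If $H:s$ evaluates to an abstraction, so does $H^\circ:s^\circ$, with the same count. The final states are related in the same way.
2. If $H^\circ:s^\circ$ evaluates, so does $H:s$.

*Proof.* For point 1, no subevaluation returns a node, so the same rules apply on both sides.

Point 2 is an induction on the evaluation of $H^\circ:s^\circ$. If $s$ is a node, it is a value. If $s$ is an application, its function part evaluates by induction. When the result is a node, $(\mathsf{call})$ applies. When it is an abstraction, point 1 lets us use the induction hypothesis on the body. The other cases are immediate. ∎

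Put $F=\star$ when the hypothesis is $t\trianglerighteq u$, and $F=I$ when it is $t\approx u$. In the second case we may exchange $t$ and $u$. Unless stated otherwise, $W=I$.

**Proof of Lemma 14.** For the cost, use the test with $K=F$. By Lemma 13, both sides return $F$ and have the same extra count $\kappa$.

For sharing, the case $p=0$ holds because shapes are prescribed. Suppose that two open moves have the same $p$-th node on the side of $t$ but not on that of $u$, with $p\ge1$. Let $z$ and $z'$ be the variables $z_p$ of these two moves. Take

$$K=z\,(z'F),\qquad W=I(I(\cdots(I\,I)\cdots)),$$

where $W$ has $q$ applications. It evaluates to $I$ at cost $q(a+b)$.

Both tests return $F$. The test of $t$ evaluates one copy of $W$, and the test of $u$ evaluates two. All other costs are independent of $q$. For large $q$, this contradicts the hypothesis. ∎

**Proof of Lemma 15.1.** Let $(\rho,l)$ be the shape of the value of $y$ on the side of $t$. Write $y^0=y$. Let $y^h{\leftarrow}y^{h-1}\rho_h$, for $h=1,2,\dots$, be the handles obtained by successive apply moves. Such moves always succeed. On the side of $t$, the handle $y^h$ evaluates to a node of shape $(\rho,l+h)$.

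Put $n=n_\rho$ and $d=n-l$. For a closed term $G$, let $K_G$ be the variable $y^{d+1}$ under the bindings

$$y^1{\leftarrow}y\,\Omega,\quad\dots,\quad y^d{\leftarrow}y^{d-1}\Omega,\quad y^{d+1}{\leftarrow}y^d\,G .$$

Let $G_0=\lambda y_1z_1\dots y_nz_n.F$. On the side of $t$, the test with $K_{G_0}$ returns $F$, and the test with $K_\Omega$ diverges.

*Step 1: if $y$ evaluates to a node on the side of $u$, its shape is $(\rho,l)$.*

Suppose that its shape is $(\rho',l')\ne(\rho,l)$. Choose the arities to be distinct multiples of a number exceeding all the lengths involved. Then $d'=n_{\rho'}-l'$ differs from $d$.

Consider the test with $K_{G_0}$ on the side of $u$. If $d'<d$, the tupler takes $\Omega$ as its continuation, and the test diverges. If $d'>d$, the test returns an abstraction. Both outcomes contradict $t\trianglerighteq u$. For $t\approx u$, exchange the terms if necessary so that $d'<d$, which is again a contradiction.

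*Step 2: some $y^h$ evaluates to a node on the side of $u$.*

The test with $K_{G_0}$ terminates on that side. By Lemma 20.2, the handle $y^{d+1}$ evaluates. Suppose that its value is an abstraction. By Lemma 20.1, the tests with $K_{G_0}$ and with $K_\Omega$ then both return abstractions. The first fact contradicts $t\trianglerighteq u$, and the second contradicts $t\approx u$.

Steps 1 and 2 hold for every common script and every handle that evaluates to a node on the side of $t$.

*Step 3: $y$ itself evaluates to a node on the side of $u$.*

By Step 2, $y$ evaluates. Suppose that its value is an abstraction. We extend the script by any number of *rounds*.

A round applies $y$ successively to new roots $\rho_1,\dots,\rho_h$ and then opens $y^h$. Here $h$ is least such that $y^h$ evaluates to a node on the side of $u$. It exists by Step 2, and $h\geq1$. By Step 1, the extended script is common. After the first round, $y$ is bound to its value on both sides.

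In each later round, $t$ performs exactly $h$ applications and $h+1$ lookups. The run of $u$ performs these too. By the minimality of $h$, its $h$ applications are all instances of $(\mathsf{beta})$. It obtains its resulting node $\alpha$ from the body of the last abstraction.

We claim that $\alpha$ is created during the round. Its length is $l+h\ge1$, so it is a call. Let $y'$ be the new alias of its argument. On the side of $t$, the handle $y'$ evaluates to $\rho_h$. By Steps 1 and 2, on the side of $u$, applying $y'$ to some further fresh roots yields a node with head $\rho_h$.

If $\alpha$ were older than the round, then $\rho_h$ would not be reachable from its argument through bindings and calls. This would remain true later, because a variable is updated only with a value built from new names and names reachable from it. So $y'$ applied to further fresh roots could not yield the head $\rho_h$. This proves the claim.

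Thus $u$ performs an additional $(\mathsf{call})$ in each round. It also performs an additional lookup, since the body of an abstraction contains no node and can reach one only through the heap. Each round after the first therefore costs at least $a+b>0$ more for $u$ than for $t$. With enough rounds, this contradicts Lemma 14. ∎

**Proof of Lemma 15.2.** The test with $K=y$ terminates for $t$, and hence for $u$. By Lemma 20.2, $y$ evaluates on the side of $u$. Its value is not a node, by point 1 with the terms exchanged. So it is an abstraction. By Lemmas 13 and 20.1, the two tests cost $\|\kappa\|$ more than the two runs. The runs therefore have the same cost. ∎

**Proof of Theorem 16.** The implications from right to left are Theorem 9.

Conversely, let $(\Gamma,M,c)\in[\![t]\!]_k$. Assume either that $k=0$ and $t\trianglerighteq u$, or that $k\le1$ and $t\approx u$. Proposition 11 gives an annotated run of a script $\sigma$ that concludes $(\Gamma,M)$, with $\|\iota(t,\sigma)\|\le c$. The script has a stop only if $k=1$.

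By Lemma 15 and induction on the moves, $u$ runs $\sigma$. By Lemmas 14 and 15.2, it shares at least as much and costs no more. Since $o(\sigma)$ does not depend on the term, $\|\iota(u,\sigma)\|\le c$.

Lemma 12 gives an annotation of the run of $u$ with the same conclusion. By Proposition 11, $(\Gamma,M,c)\in[\![u]\!]_k$. For $t\approx u$, the reverse inclusions follow by symmetry.

None of the tests uses a recursive binding, which proves the last statement. ∎

**Proof of Corollary 17.** The conditions are necessary by Lemmas 14 and 15. If they hold, the argument above gives $[\![t]\!]_0\subseteq[\![u]\!]_0$, because Proposition 11 provides reduced scripts. Conclude by Theorem 9. ∎

## E Deciding Improvement (Sect. 7)

**Proof of Theorem 19.** We decide the conditions of Corollary 17.

*Canonical names.* The *owner* of a variable or call allocated by evaluation is the innermost variable being evaluated at that moment. Name each allocation by its owner and its rank among that owner's allocations.

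The steps performed directly by a variable $z$ are those outside the nested evaluations of other variables. They are determined by the initial binding of $z$ and by the values that its lookups return. By induction on evaluations, the following data therefore do not depend on when $z$ is first evaluated:

- its value;
- the variables that it looks up directly;
- its *own count*, which consists of its direct steps, with one $\mathbf e$ for each lookup.

Let $\mathrm{Need}(z)$ be the closure of $\{z\}$ under direct lookups. If $z$ evaluates at some point, this is a finite set with acyclic dependencies. By induction along these dependencies, $z$ then evaluates whenever it is requested between moves.

The initial binding of each variable is evaluated at most once. So the count of a run is the sum of the own counts of the needed variables, plus one $\mathbf e$ for each open move.

*Scopes.* Handles form a tree, in which the parent of a handle is the handle whose move created it. Following owners leads from each allocated name to a handle, its *scope*. A handle is its own scope, and a root created by an apply has the scope of the new handle. The variables of $V$ and their roots have scope $y_0$.

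Every name reachable from a handle $y$ has as its scope $y$ or an ancestor of $y$. Hence the value of $y$ and the set $\mathrm{Need}(y)$ depend only on the path to $y$. Two applies on the same handle give the same behaviour, up to a renaming that fixes the scopes of their common ancestors.

*Reduced scripts.* The handles acted on by a non-empty reduced script without a stop form a finite tree whose leaves are opened. All these handles get evaluated. The tree is obtained from $\mathcal T(t)$ by omitting some alias subtrees and repeating some apply subtrees. Every such tree comes from a reduced script, and the order of the moves is immaterial.

*Shapes and sharing.* Whether $u$ runs all these scripts depends only on paths. So it can be checked on $\mathcal T(t)$, stopping at the first mismatch. These evaluations terminate. Indeed, each handle on the side of $u$ corresponds to a position of $\mathcal T(u)$, or is a root or a node applied to roots.

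The sharing condition concerns two open moves at a time. It is enough to check it on the finitely many trees with at most two branches.

*Cost.* Regard the variables of the two runs as distinct. Give a variable of $t$ the cost of its own count as its weight, and a variable of $u$ the negative of that cost. We must decide whether the needed variables always have non-negative total weight.

Fix a position $p$ of $\mathcal T(t)$, together with the path to it. For a reduced subtree $S$ rooted at $p$, consider the variables needed by its handles on both sides.

- Let $\mathrm{out}(S)$ be the set of those whose scope is a proper ancestor of $p$.
- Let $\delta(S)$ be the total weight of the others.

By the renaming property, $\mathrm{out}(S)$ is contained in a finite set that can be computed from $\mathcal T(t)$. From the leaves upwards, we compute

$$\delta_p(O)=\inf\{\delta(S)\mid\mathrm{out}(S)=O\}\in\mathbb Z\cup\{\pm\infty\},$$

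where $+\infty$ means that no such $S$ exists.

The subtrees immediately below $p$ have disjoint scopes. So they contribute the sum of their values $\delta$ and the union of their sets $\mathrm{out}$. Add to this union the sets $\mathrm{Need}(p)$ of both sides. Then remove the variables of scope $p$ from the union, and add their weight to the sum. This yields $\mathrm{out}(S)$ and $\delta(S)$.

If $p$ is opened, each child contributes at most one subtree. There are finitely many choices of sets $\mathrm{out}$ to examine.

If $p$ is applied, its single child $p'$ contributes any non-empty finite family of subtrees. The union depends only on the set $\mathcal O$ of the values of $\mathrm{out}$ in that family. There are finitely many such $\mathcal O$, and their members satisfy $\delta_{p'}(O)<+\infty$. For a given $\mathcal O$, the infimum of the sum is $\sum_{O\in\mathcal O}\delta_{p'}(O)$ if all these terms are non-negative. Otherwise it is $-\infty$, by repeating a subtree of negative weight.

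Thus every $\delta_p$ is computable. The cost condition holds exactly when $\delta_{y_0}(\emptyset)\ge0$. ∎
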